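\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Phase separation with local sensing]{Phase separation in a quasilinear chemotaxis model with local sensing}
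\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase separation is established for a chemotaxis model with local sensing when the product $\phi\gamma$ of the diffusion rate and the motility decreases on a bounded interval. A dilute and a dense phase coexist, with densities given by an equal area rule. For well-prepared data in a box of any dimension $n\ge2$, the interface follows the volume-preserving mean curvature flow when the chemical diffuses slowly, and the Mullins--Sekerka flow when the box is large. The second limit requires a spectral condition on a one-dimensional front, which is verified for large motilities and near the onset of instability. If the limit flow converges exponentially to a strictly stable surface, the description holds for all times and the solution converges to an exponentially stable pattern. No Liapunov functional is used. The main tool is a resolvent estimate which is uniform in the width of the interface.
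\end{abstract}

\maketitle

\section{Introduction}\label{sec.int}

Choi \& Kim \cite{CK} proposed to view as a separation of phases the aggregation produced by the chemotaxis model with local sensing
\begin{subequations}\label{ks}
\begin{align}
&\partial_t u=\e^j\Delta\big(\phi(u)\gamma(v)\big) &&\text{in }(0,\infty)\times\Omega,\\
&\partial_t v=\e^2\Delta v-v+u &&\text{in }(0,\infty)\times\Omega,\\
&\nabla\big(\phi(u)\gamma(v)\big)\cdot\mathbf n=\nabla v\cdot\mathbf n=0 &&\text{on }(0,\infty)\times\partial\Omega.
\end{align}
\end{subequations}
Here $u$ is the density of the cells, $v$ is the concentration of the chemical they produce, and
\begin{equation}\label{pg}
\phi(s)=s^m,\qquad \gamma(s)=a+\frac{b}{(s+s_0)^k},\qquad m,k,a,b,s_0>0 .
\end{equation}
We work in a box $\Omega=\prod_{i=1}^n(0,L_i)$ with $n\ge2$. The parameter $\e>0$ is small and $j\in\{0,1,2\}$. For $j=0$, only the diffusivity of the chemical is small. For $j=2$, a dilation turns \eqref{ks} into the system with $\e=1$ in the large box $\Omega/\e$. The case $j=1$ lies in between.

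The behaviour of \eqref{ks} depends on the set $E:=\{s>0:(\phi\gamma)'(s)<0\}$ of excitable densities. When $E$ is empty, Lauren\c cot \& Trescases \cite{LT} construct a Liapunov functional and deduce, under mild additional assumptions, that solutions become spatially homogeneous; see \cite{DLTW} for $m=1$. They leave open the large time behaviour when $E\ne\emptyset$, and ask in particular whether homogeneity prevails whenever the mean density $M$ lies outside $E$. By \cite[Section~5]{LT}, $E\neq\emptyset$ if and only if
\begin{equation}\label{ac}
k>m\quad\text{and}\quad \frac ab<a_c:=\frac1{ms_0^k}\Big(\frac{k-m}{k+1}\Big)^{k+1}.
\end{equation}
The simulations in \cite{CK} display hot spots, cold spots and stripes, and a formal argument with a double well potential suggests that they also occur for some $M\notin E$.

We prove that such patterns exist and are stable, and we identify the law by which they evolve. Let $\Gamma(t)$ be an interface between a dense region $\Omega^+(t)$ and a dilute region $\Omega^-(t)$. Let $V$ be its normal velocity, positive when $\Omega^+$ grows, and let $H$ be the sum of its principal curvatures, positive when $\Omega^+$ is convex. For $j=0$ the law is the volume-preserving mean curvature flow
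\begin{equation}\label{vp}
V=\frac1{|\Gamma|}\int_\Gamma H\dd S-H .
\end{equation}
For $j=2$ and $j=1$ it is the Mullins--Sekerka flow, without ($\nu_0=0$) and with ($\nu_0=1$) kinetic undercooling, respectively:
\begin{equation}\label{ms}
\Delta\mu=0\ \text{ in }\Omega^\pm,\qquad \omega\mu=\sigma(H+\nu_0V)\ \text{ and }\ (s_+-s_-)V=[\partial_r\mu]\ \text{ on }\Gamma .
\end{equation}
In \eqref{ms}, $\mu$ satisfies Neumann boundary conditions, $[\partial_r\mu]$ is the jump of its normal derivative, and the positive constants $\sigma$ and $\omega$ are given in \eqref{const}. An interface is called smooth if its extension by reflection across the faces of $\Omega$ is smooth.

\begin{theorem}\label{thm0}
Assume \eqref{pg} and \eqref{ac}. There is a unique triple $(c_*,s_-,s_+)$ of positive numbers such that $\overline E\subset(s_-,s_+)$ and
\begin{equation}\label{maxwell}
(\phi\gamma)(s_\pm)=c_*,\qquad \int_{s_-}^{s_+}\Big(\frac{c_*}{\gamma(s)}\Big)^{1/m}\dd s=\frac{s_+^2-s_-^2}{2}.
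\end{equation}
If $j=2$, assume in addition that $b\ge b_0$ or $a/b\ge a_1$, for suitable constants $b_0=b_0(m,k,s_0,a/b)$ and $a_1=a_1(m,k,s_0)<a_c$. Then the following statements hold.
\begin{itemize}
\item[(a)] Let $(\Gamma(t))_{t\in[0,T]}$ be a smooth solution to \eqref{vp} if $j=0$, or to \eqref{ms} if $j\in\{1,2\}$. For small $\e$ there are classical solutions $(u_\e,v_\e)$ to \eqref{ks} such that
\[
\big(|u_\e-s_\pm|+|v_\e-s_\pm|\big)(t_\e,x)\le C\big(\e+e^{-c\operatorname{dist}(x,\Gamma(t))/\e}\big)
\]
for $t\in[0,T]$ and $x\in\Omega^\pm(t)$. Here $t_\e=t/\e^2$ if $j\in\{0,1\}$, and $t_\e=t/\e^3$ if $j=2$.
\item[(b)] If $\Gamma(t)$ is global and converges exponentially to a strictly stable surface (see Theorem~\ref{thm2}), then this estimate holds for all $t\ge0$. Moreover, $(u_\e,v_\e)$ converges as $t\to\infty$ to an exponentially stable steady state.
\item[(c)] For every $M\in(s_-,s_+)$ and all small $\e$, the system \eqref{ks} has a non-constant, exponentially stable steady state with mean density $M$.
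\end{itemize}
\end{theorem}

Stability is always understood among states with the same mean density. Since $(s_-,s_+)$ contains $\overline E$, part~(c) shows that the condition $M\notin E$ does not force homogeneity.

Equal area rules and interface laws for models of this type have been derived formally in \cite{CK,SSCKT,WMF}. Rigorous sharp interface limits are known for Keller--Segel systems with a gradient flow structure. They are obtained in \cite{KMW,Me,MR,Ro} under an assumption of convergence of the energies, which is removed in \cite{JM} for an elliptic--parabolic system in dimensions two and three. For the related mass-conserving reaction-diffusion systems, we refer to \cite{Mi} for formal asymptotics, to \cite{KTI} for stable layers in one dimension, and to \cite{HLY} for radial steady states.

Our proof follows the scheme of de Mottoni \& Schatzman \cite{dMS} and Alikakos, Bates \& Chen \cite{ABC}, see also \cite{CC,CHL}: one constructs approximate solutions of arbitrary order and estimates the linearised problem. In those works the second step rests on lower bounds for self-adjoint operators, such as those of \cite{Ch}. No gradient structure is known for \eqref{ks}--\eqref{pg}, so this tool is not available. The reason is that the two coupling coefficients of the linearised system have a ratio proportional to $\gamma'/\gamma$, which varies by an amount of order one across the interface.

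We proceed as follows. We split off the displacement of the interface by means of Alinhac's good unknown \cite{Al}. We then use three different weights: one for the displacement and one for each phase. After a Laplace transform in time, the leading terms all lie in one quadrant of the complex plane. The remaining asymmetry is small, except for $j=2$ at frequencies of order $\e^{-3}$ and above. At those frequencies the interface looks flat and a spectral condition on the planar front takes over, as in the theory of viscous shocks \cite{GMWZ}.

The paper is organised as follows. Section~\ref{sec.mr} states the results for general $\phi$ and $\gamma$. The planar front is studied in Section~\ref{sec.front}, and approximate solutions are built in Section~\ref{sec.app}. Section~\ref{sec.lin} contains the uniform linear estimates, from which the general theorems are deduced in Section~\ref{sec.ltb}. In Section~\ref{sec.appli} we prove Theorem~\ref{thm0} and discuss what remains open.

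\section{Main results}\label{sec.mr}

From now on we assume that
\begin{equation}\label{h1}
\phi,\gamma\in C^\infty((0,\infty)),\qquad \phi>0,\quad\gamma>0,\qquad \phi'>0>\gamma',
\end{equation}
and we set $U(s,c):=\phi^{-1}(c/\gamma(s))$. We also assume that there are $c_*>0$ and $0<s_-<s_+$ such that
\begin{equation}\label{h2}
\begin{gathered}
(\phi\gamma)(s_\pm)=c_*,\qquad(\phi\gamma)'(s_\pm)>0,\qquad W(s_+)=0,\qquad W>0\ \text{ in }(s_-,s_+),\\
\text{where}\quad W(s):=\int_{s_-}^s\big(s'-U(s',c_*)\big)\dd s' .
\end{gathered}
\end{equation}
Then $U$ is smooth near $[s_-,s_+]\times\{c_*\}$, $W'(s_\pm)=0$ and $W''(s_\pm)>0$. The \emph{planar front} is the solution $\theta$ to $\theta'=\sqrt{2W(\theta)}$ with $2\theta(0)=s_-+s_+$. It satisfies $\theta-\theta''=U(\theta,c_*)$ and tends to $s_\pm$ exponentially at $\pm\infty$. We put
\begin{gather}
\psi:=\theta',\quad A_0:=\partial_sU(\theta,c_*),\quad\alpha_0:=\partial_cU(\theta,c_*),\quad L:=-\partial^2+1-A_0,\notag\\
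\sigma:=\int_\R\psi^2,\qquad\omega:=\int_\R\alpha_0\psi,\qquad d_*:=\int_\R A_0\psi=s_+-s_- .\label{const}
\end{gather}
The functions $A_0$ and $\alpha_0$ lie between positive constants, $A_0(\pm\infty)<1$, and $L\psi=0$.

By reflection we identify functions on $\Omega$ with functions on the torus $\T=\prod_i\R/(2L_i\mathbb Z)$ which are even in each variable. All data and solutions below have this symmetry, and all constructions preserve it. The mean of a distribution $f$ on $\T$ is $\langle f\rangle$, and $\cK[f]$ is the solution with mean zero to $-\Delta\cK[f]=f-\langle f\rangle$. Set
\[
(\delta,\nu):=(\e,1),\ (1,1),\ (1,\e)\qquad\text{for } j=0,\ 1,\ 2,\ \text{ respectively},
\]
and let $(\delta_0,\nu_0)$ be the value of $(\delta,\nu)$ at $\e=0$. Measuring time in units of $1/(\nu\e^2)$, we rewrite \eqref{ks} as
\begin{equation}\label{sys}
\delta\,\partial_tu=\Delta\mu,\qquad\nu\e^2\partial_tv=\e^2\Delta v-v+u,\qquad u=U(v,c_*+\e\mu).
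\end{equation}

\begin{definition}[limit flow]\label{def.flow}
Let $I=[0,T]$ or $I=[0,\infty)$. A limit flow is a smooth family $(\Gamma(t))_{t\in I}$ of closed hypersurfaces, each dividing $\T$ into two non-empty open sets $\T^\pm(t)$ with common boundary $\Gamma(t)$, together with a smooth function $\bar\mu^0(t)$, such that
\begin{equation}\label{lim}
\int_\Gamma V\dd S=0\qquad\text{and}\qquad\omega\mu^0=\sigma(H+\nu_0V)\ \text{ on }\Gamma,
\end{equation}
where $\mu^0:=\bar\mu^0+\delta_0p^0$ and $p^0:=-d_*\cK[V\dd S]$.
\end{definition}

This is \eqref{vp} for $j=0$ and \eqref{ms} otherwise. We set $u^0:=s_\pm$ in $\T^\pm(t)$ and $M:=\langle u^0\rangle$. Then $\partial_tu^0=d_*V\dd S$, and $M$ does not depend on $t$.

\begin{definition}[stable front]\label{def.front}
The front is stable if, for all $\xi\in\R$ and all $\lambda\neq0$ with $\re\lambda\ge0$, the system
\begin{equation}\label{ode}
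(\xi^2-\partial^2)w+\lambda(A_0y+\alpha_0w)=0,\qquad(L+\xi^2+\lambda)y=\alpha_0w
\end{equation}
has no solution $(y,w)\neq0$ in $H^1(\R;\mathbb C^2)$.
\end{definition}

\begin{theorem}[motion of the interface]\label{thm1}
Assume \eqref{h1} and \eqref{h2}. If $j=2$, assume also that the front is stable. Consider a limit flow on $I=[0,T]$. There are constants $C$ and $N$ and, for small $\e$, smooth functions $(u^{in}_\e,v^{in}_\e)$ and $\eta_\e$ with $\langle u_\e^{in}\rangle=M$ and $|\eta_\e|\le C$, which have the following property. If
\[
\langle u^{in}\rangle=M,\qquad\|(u^{in},v^{in})-(u^{in}_\e,v^{in}_\e)\|_{C^2(\T)}\le\e^N,
\]
then \eqref{sys} has a positive classical solution on $I$ with initial value $(u^{in},v^{in})$, and
\begin{equation}\label{main}
\sup_{I\times\T}\Big\{\Big|v-\theta\Big(\frac r\e+\eta_\e\Big)\Big|+|\mu-\mu^0|\Big\}\le C\e .
\end{equation}
Here $r(t,\cdot)$ is the signed distance to $\Gamma(t)$, positive in $\T^+(t)$.
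\end{theorem}

A closed hypersurface $\Gamma_\infty$ is \emph{strictly stable} if it has constant mean curvature and
\begin{equation}\label{jac}
\int_{\Gamma_\infty}\big(|\nabla h|^2-|\II|^2h^2\big)\dd S>0
\end{equation}
for all even $h\ne0$ in $H^1(\Gamma_\infty)$ with zero integral. Here $\II$ is the second fundamental form.

\begin{theorem}[large time behaviour]\label{thm2}
Let $\phi$, $\gamma$ and $j$ be as in Theorem~\ref{thm1}. Consider a limit flow on $I=[0,\infty)$ which, for large $t$, is a normal graph over a strictly stable hypersurface $\Gamma_\infty$. Assume that the height function and all its derivatives decay exponentially as $t\to\infty$. Then the conclusion of Theorem~\ref{thm1} holds with $I=[0,\infty)$. Moreover, for each small $\e$, all the solutions described there converge exponentially in $C^1(\T)$, as $t\to\infty$, to one steady state $(u_\e^*,v_\e^*)$. This steady state is locally exponentially stable in $W^{2-2/q,q}(\T)$, $q=n+3$.
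\end{theorem}

\begin{remark}
Theorem~\ref{thm2} applies to the constant flow $\Gamma(t)=\Gamma_\infty$, so every strictly stable hypersurface carries a stable pattern. For $j=0$ it also applies to every smooth, even and uniformly convex initial interface in a sufficiently large box, since \eqref{vp} then converges exponentially to a sphere \cite{Ga,Hu}.
\end{remark}

Replacing $\gamma$ by a multiple $D\gamma$ preserves \eqref{h1} and \eqref{h2}, with the same $s_\pm$ and $\theta$.

\begin{proposition}[large motilities]\label{prop.D}
Assume \eqref{h1} and \eqref{h2}. There is $D_0>0$ such that the front associated with $(\phi,D\gamma)$ is stable for all $D\ge D_0$.
\end{proposition}

A second criterion, which does not depend on the size of the motility, is given in Lemma~\ref{lem.exp}.

\medskip
\paragraph{\bf Notation}
We write $\|\cdot\|$ for the $L^2$-norm on $\R$, $\T$ or $\Gamma$, according to the domain of the function. The scalar product, or duality pairing, $(\cdot,\cdot)$ is linear in its first argument. The positive constants $c$ and $C$ do not depend on $\e$, $t$ or $\lambda$. We often use the inequality
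\begin{equation}\label{quad}
|x_1+\lambda x_2|\ge(x_1+|\lambda|x_2)/\sqrt2,\qquad x_1,x_2\ge0,\quad\re\lambda\ge0 .
\end{equation}

\section{The planar front}\label{sec.front}

Since $\psi>0$ and $A_0(\pm\infty)<1$, zero is a simple isolated eigenvalue at the bottom of the spectrum of $L$. Hence
\begin{equation}\label{gap}
(Lz,z)\ge c\|z\|_{H^1}^2-C|(z,\psi)|^2,\qquad z\in H^1(\R).
\end{equation}
The asymmetry of \eqref{ode} is measured by $\beta:=A_0/\alpha_0=-c_*(\gamma'/\gamma)(\theta)$. We set $\beta_*:=d_*/\omega$. For $K\ge1$, we choose a smooth weight $\rho$ with $\rho=1$ on $[-K,K]$, $\rho(x)=\beta(\pm\infty)$ for $\pm x\ge2K$, $c\le\rho\le C$ and $|\rho'|\le C/K$. Then, with constants independent of $K$,
\begin{equation}\label{weights}
\int_\R(A_0-\beta_*\alpha_0)\psi=0,\qquad\|A_0-\rho\alpha_0\|^2\le CK .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop.D}]
Passing from $\gamma$ to $D\gamma$ divides $\alpha_0$ by $D$. After rescaling $w$, this amounts to replacing $\lambda$ by $\kappa:=\lambda/D$ in the first equation of \eqref{ode}. Put $\lambda_\xi:=\lambda+\xi^2$, let $\Pi$ be the orthogonal projection onto $\psi^\perp$, and write $y=h\psi+z$ with $z=\Pi y$. We test the first equation with $w$ and the second with $y_1:=\beta_*h\psi+\Pi(\rho z)$. This gives
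\begin{equation}\label{id1}
\|w'\|^2+\xi^2\|w\|^2+\kappa(\alpha_0w,w)+\kappa\bar J=\kappa(\alpha_0y_1-A_0y,w),
\end{equation}
where
\[
J=\lambda_\xi\big(\beta_*\sigma|h|^2+\|\sqrt\rho z\|^2\big)+\big(L(\sqrt\rho z),\sqrt\rho z\big)+O(K^{-1})\|z\|_{H^1}^2 .
\]
Since $\rho=1$ on $[-K,K]$, the components of $\rho z$ and $\sqrt\rho z$ along $\psi$ are $O(e^{-cK})\|z\|$. Apart from the error in $J$, each term on the left of \eqref{id1} is a non-negative multiple of $1$ or of $\lambda$. By \eqref{quad} and \eqref{gap}, for large $K$ the modulus of the left-hand side is at least $c\cN^2$, where
\[
\cN^2:=\|w'\|^2+|\kappa|\big(\|w\|^2+|\lambda||h|^2+\|z\|_{H^1}^2+|\lambda|\|z\|^2\big).
\]
By \eqref{weights} and $\|w\|_\infty^2\le\|w\|\|w'\|$, the modulus of the right-hand side is at most
\[
C|\kappa|\big(|h|\|w'\|+K^{1/2}\|z\|\|w\|_\infty+e^{-cK}\|z\|\|w\|\big)\le C\big(D^{-1/2}+K^{1/2}D^{-1/4}+e^{-cK}\big)\cN^2 .
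\]
Taking first $K$ and then $D$ large, we conclude that $\cN=0$.
\end{proof}

The next criterion applies when $\beta$ is almost constant. We state it for general coefficients, because it will be used after a rescaling.

\begin{lemma}\label{lem.exp}
For each $C_0\ge1$ there is $\tau_0>0$ with the following property. Let $L=-\partial^2+f$ with $|f|\le C_0$. Assume that $L\psi=0$, where $0<\psi\le C_0e^{-|x|/C_0}$ and $\|\psi\|\ge1/C_0$, and that $C_0(Lz,z)\ge\|z\|_{H^1}^2$ for $z\perp\psi$. Let $\alpha_0$ and $\beta$ take values in $[1/C_0,C_0]$, with $|\beta'|\le\tau_0e^{-|x|/C_0}$. Then, for all $\kappa_1,\kappa_2>0$ and all $(\lambda,\xi)$ as in Definition~\ref{def.front}, the only $H^1$-solution to
\[
(\xi^2-\partial^2)w+\lambda\alpha_0(\kappa_1\beta y+\kappa_2w)=0,\qquad(L+\xi^2+\lambda)y=\alpha_0w
\]
is zero.
\end{lemma}

\begin{proof}
Define $\sigma$, $\omega$, $\lambda_\xi$, $h$ and $z$ as before, and let $\beta_*:=\omega^{-1}\int\beta\alpha_0\psi$. By the second equation,
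\begin{equation}\label{id2}
\lambda(y,\alpha_0w)=\lambda\big((Lz,z)+\xi^2\|y\|^2\big)+|\lambda|^2\|y\|^2 .
\end{equation}
Testing the first equation with $w/\beta$ therefore gives $\re(w',(w/\beta)')\le0$. Hence $\|w'\|\le C\|\beta'w\|\le C\tau_0(|w(0)|+\|w'\|)$. Also $\sigma\lambda_\xi h=(\alpha_0w,\psi)=\omega w(0)+O(\|w'\|)$. For small $\tau_0$ we obtain $\|w'\|\le C\tau_0|\lambda_\xi||h|$.

Next we test the first equation with $w$ and write $\beta=\beta_*+(\beta-\beta_*)$. By \eqref{id2} and \eqref{quad},
\[
\cN^2:=|\lambda_\xi|\|y\|^2+\|z\|_{H^1}^2\le C\big|\big((\beta-\beta_*)(h\psi+z),\alpha_0w\big)\big| .
\]
By the choice of $\beta_*$, the contribution of $h\psi$ is at most $C|h|\|w'\|\le C\tau_0\cN^2$. In the contribution of $z$ we substitute $\alpha_0w=Lz+\lambda_\xi y$ and use $\|\beta-\beta_*\|_{W^{1,\infty}}\le C\tau_0$, which gives the same bound. Thus $y=0$ if $\tau_0$ is small, and then $w=0$.
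\end{proof}

\section{Approximate solutions}\label{sec.app}

Fix a limit flow as in Theorem~\ref{thm1} or Theorem~\ref{thm2}. In a tube $\{|r|<4r_0\}$ we use normal coordinates $(x',r)$ with $x'\in\Gamma(t)$. Outside the tube we modify $r$ so that it is smooth and stays away from zero. Functions on $\Gamma$ are extended as constants along the normals, and cut off for $|r|\ge3r_0$. Let $\zeta=\zeta(r)$ be a cut-off function, equal to one for $|r|\le r_0$ and to zero for $|r|\ge2r_0$, and let $X:=\zeta\partial_r$.

We use the moving frame given by the flow of a vector field $B$ which equals $-V\nabla r+r\nabla_\Gamma V$ for $|r|\le3r_0$ and is cut off beyond. This flow preserves $r$ and the normal lines. The time derivative in the frame is $\dot f:=\partial_tf+B\cdot\nabla f$, and it commutes with $X$. The \emph{tangent fields} are this derivative and the smooth spatial vector fields which are fixed in the frame and tangent to $\Gamma$.

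For $q\in\{1,\infty\}$, let $\cT^q$ be the set of families $f=(f_\e)$ such that $Z_1\cdots Z_if$ is bounded in $L^q(\T)$, uniformly in $t\in I$ and small $\e$, for all $i\ge0$ and all tangent fields $Z_1,\dots,Z_i$. Let $\cB$ be the set of $f$ such that $(\e\nabla)^if\in\cT^\infty$ for all $i$. Thus $f\in\cB$ means that $f$ is bounded in $C^\infty$ away from $\Gamma$ and that, in the tube,
\begin{equation}\label{symb}
|\partial_{t,x'}^{\,l}\partial_r^if|\le C_{il}(\e+|r|)^{-i}\qquad\text{for all }i,l .
\end{equation}
For functions of $t$ or of $(t,x')$, the expressions \emph{bounded} and $O(\e^N)$ refer in this section to all $C^i$-norms. Terms which are exponentially small in $1/\e$ are discarded without comment.

When $I=[0,\infty)$, all these notions include the requirement that the bounds gain a factor $e^{-ct}$ as soon as one time derivative is taken in the frame. The rate $c>0$ may depend on the number of derivatives. Since $B$ and its derivatives decay exponentially, this property is preserved by every operation below which acts at fixed time. The only other operation is treated in Lemma~\ref{lem.h}.

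\begin{lemma}\label{lem.K}
Let $Q$ be a differential operator in $(t,x)$ whose coefficients are bounded in $C^\infty$. If $Q$ has order at most two, then $\cK Q$ maps $\cT^\infty$ to $\cT^\infty$ and $\cB$ to $\cB$. If $Q$ has order at most one, then $\cK Q$ maps $\cT^1$ to $\cT^\infty$.
\end{lemma}

\begin{proof}
Writing $\partial_tf=\dot f-B\cdot\nabla f$, we may assume that $Q$ contains no time derivative. Let $\varphi=\cK[Qf]$. For a tangent field $Z$,
\begin{equation}\label{comm}
Z\varphi=\cK\big[ZQf+[Z,\Delta]\varphi\big]+\langle Z\varphi\rangle ,
\end{equation}
and $[Z,\Delta]$ has order two. Since $L^1(\T)\subset H^{-n}(\T)$, an induction shows that all $Z_1\cdots Z_i\varphi$ are bounded in $H^{-n}(\T)$. This gives $C^\infty$-bounds away from $\Gamma$.

In the tube, it follows that all $(t,x')$-derivatives of $\varphi$ are bounded in $H^{-n}$ with respect to $r$, uniformly in $(t,x')$. In both cases of the statement, those of $Qf$ are bounded in $W^{-2,\infty}$ with respect to $r$. We write the equation as
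\[
\partial_r^2\varphi=\langle Qf\rangle-Qf-\Delta r\,\partial_r\varphi-\Delta'\varphi,
\]
where $\Delta'$ contains only $x'$-derivatives. Each use of this equation gains one derivative in $r$, until all $(t,x')$-derivatives of $\varphi$ are bounded in $L^\infty$. By \eqref{comm} and induction, the same argument applies to each $Z_1\cdots Z_i\varphi$. Hence $\varphi\in\cT^\infty$. The statement on $\cB$ follows because $\e\nabla$ commutes with $\cK$.
\end{proof}

We next solve the linearised limit problem. For a function $h$ on $\Gamma$, the commutator $[\Delta,hX]$ contains at most one $r$-derivative near $\Gamma$, and $p^0$ is continuous and piecewise smooth. Hence
\[
\varphi[h]:=\cK\big[[\Delta,hX]p^0-d_*\dot h\dd S\big]
\]
is continuous and piecewise smooth.

\begin{lemma}\label{lem.h}
Given bounded functions $g_1(t,x')$ and $g_2(t)$, there are bounded functions $h(t,x')$ and $\bar w(t)$ such that
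\begin{equation}\label{linlim}
\sigma\big(\nu_0\dot h-\Delta_\Gamma h-|\II|^2h\big)-\omega\big(\bar w+\delta_0\varphi[h]\big)=g_1\ \text{ on }\Gamma,\qquad\int_\Gamma h\dd S=g_2 .
\end{equation}
\end{lemma}

\begin{proof}
The single layer operator $\mathsf Sh:=\cK[h\dd S]|_\Gamma$ is a self-adjoint elliptic pseudodifferential operator of order $-1$. Moreover, $(\mathsf Sh,h)=\|\nabla\cK[h\dd S]\|^2>0$ for $h\ne0$. Thus $\mathsf G:=\sigma\nu_0+\delta_0\omega d_*\mathsf S$ is positive, elliptic and invertible. The first equation reads
\[
\dot h-\sigma\mathsf G^{-1}\Delta_\Gamma h+\mathsf G^{-1}\mathsf Eh=\mathsf G^{-1}(g_1+\omega\bar w),
\]
where $\mathsf E$ maps $H^{i+1}(\Gamma)$ to $H^i(\Gamma)$ for $i\ge1$, by elliptic regularity for the transmission problem. Since $(\mathsf G^{-1}1,1)>0$, the time derivative of the constraint expresses $\bar w$ in terms of the data and of a lower order functional of $h$. We are left with a linear parabolic equation with positive principal symbol. Its order is two if $\nu_0=1$ and three if $\nu_0=0$. We solve it with the constant initial value prescribed by the constraint. G\aa rding's inequality bounds all derivatives on bounded time intervals.

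If $I=[0,\infty)$, the coefficients and the data converge exponentially, and $p^0\to0$. The limiting equation is
\[
\mathsf G\dot h-\sigma(\Delta_\Gamma+|\II|^2)h=g_1+\omega\bar w\quad\text{on }\Gamma_\infty .
\]
By \eqref{jac}, it has a stationary solution with the prescribed integral. On even functions with zero integral, its homogeneous part generates an analytic semigroup. The generator has compact resolvent, and it is self-adjoint and negative definite for the scalar product $(\mathsf G\cdot,\cdot)$. So the semigroup decays exponentially in every $H^i$. On $(T,\infty)$ with $T$ large, \eqref{linlim} is a small perturbation of the limiting problem. Maximal $L^2$-regularity with an exponential weight then shows that $(h,\bar w)$ converges exponentially, with all derivatives, to the stationary solution.
\end{proof}

We call a pair $(v,\bar\mu)$ \emph{admissible} if $\bar\mu(t)$ is bounded and $v\in\theta(\varrho)+\e\cB$, where $\varrho=r/\e+\eta$ and $\eta(t,x')$ is bounded. For such a pair we define
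\begin{gather*}
u:=\nu\e^2\partial_tv-\e^2\Delta v+v,\qquad p:=-\cK[\partial_tu],\qquad\mu:=\bar\mu+\delta p,\\
\cF:=\e^{-1}\big(u-U(v,c_*+\e\mu)\big),\qquad\cG:=\langle u\rangle-M .
\end{gather*}
If $\cF$ and $\cG$ vanish, we have a solution to \eqref{sys}. In general $u\in U(\theta(\varrho),c_*)+\e\cB$, so Lemma~\ref{lem.K} gives
\begin{equation}\label{adm}
u-u^0\in\e\cT^1,\qquad p-p^0\in\e\cT^\infty,\qquad p,\ \nabla p,\ \cF\in\cB .
\end{equation}

\begin{proposition}\label{prop.app}
For every $N\ge1$ there is an admissible pair with $\bar\mu=\bar\mu^0+O(\e)$, $\cF\in\e^N\cB$ and $\cG=O(\e^N)$.
\end{proposition}

\begin{proof}
In this proof $\psi$, $A_0$ and $\alpha_0$ are evaluated at $\varrho$. We set $\pi g:=\e^{-1}\int\zeta g\psi\dd r$, which is a function of $(t,x')$.

\emph{Step 1: correcting the profile.} Let $N\ge0$, and assume that $\cF=\e^Ng$ with $g\in\cB$ and $\pi g=O(\e)$. On each normal line, let $z_0\perp\psi$ be the bounded solution to $Lz_0=\zeta g-\sigma^{-1}\psi\,\pi g$ in the variable $\varrho$. By variation of constants, $z_0$ inherits the bounds \eqref{symb}. Let $\tilde\zeta$ be a cut-off function supported in $\{|r|<3r_0\}$ and equal to one on the support of $\zeta$. We put
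\[
z:=-\tilde\zeta z_0-\frac{(1-\zeta)g}{1-A_0(\pm\infty)}\quad\text{in }\T^\pm .
\]
Then $z\in\cB$ and $(-\e^2\Delta+1-A_0)z\in-g+\e\cB$.

Replace $v$ by $v+\e^{N+1}z$. This changes $u$ by $\e^{N+1}(z-\e^2\Delta z)+\e^{N+2}\cB$, and $p$ by an element of $\e^{N+1}\cB$. Hence $U(v,c_*+\e\mu)$ changes by $\e^{N+1}A_0z+\e^{N+2}\cB$. The new $\cF$ lies in $\e^{N+1}\cB$, and $\cG$ changes by $O(\e^{N+1})$.

\emph{Step 2: the case $N=1$.} For the pair $(\theta(r/\e),\bar\mu^0)$ we have $\cG=O(\e)$ and $\cF\in(\nu V+H)\psi-\alpha_0\mu+\e\cB$. By \eqref{adm} and \eqref{lim}, $\pi\cF=O(\e)$. Step~1 with $N=0$ concludes this case.

\emph{Step 3: moving the interface.} Assume that the statement holds for some $N\ge1$. Let $(h,\bar w)$ solve \eqref{linlim} with $g_1=-\e^{-N}\pi\cF$ and $g_2=-\e^{-N}|\T|\cG/d_*$. Let $\Phi$ be the diffeomorphism $(x',r)\mapsto(x',r+\e^Nh\zeta)$. It preserves $\cB$. We define operators $Q$ and $Y$ by
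\[
\Delta(f\circ\Phi)=(\Delta f+\e^NQf)\circ\Phi,\qquad\partial_t(f\circ\Phi)=(\partial_tf+\e^NYf)\circ\Phi .
\]
Their orders are two and one. Their coefficients differ by $O(\e^N)$ from those of $[\Delta,hX]$ and $[\partial_t,hX]$. Since $\partial_r\Delta r=-|\II|^2$ on $\Gamma$, there is a bounded function $g_3(t,x')$ such that
\begin{equation}\label{YQ}
\e(\nu Y-Q)v\in\big(\nu\dot h-\Delta_\Gamma h-|\II|^2h\big)\psi+g_3\psi'+\e\cB .
\end{equation}

The function $v\circ\Phi$ is admissible, with $\eta+\e^{N-1}h$ in place of $\eta$. We denote the associated functions by $\hat u\circ\Phi$ and $\hat p\circ\Phi$, and we put $\varphi:=\e^{-N}(\hat p-p)$. Then $\hat u-u=\e^{N+2}(\nu Y-Q)v\in\e^{N+1}\cB$. The mean $\langle\varphi\rangle$ is bounded, because $\langle\hat p\circ\Phi\rangle=\langle p\rangle=0$. Subtracting the equations for $\hat p$ and $p$ gives
\[
\varphi-\langle\varphi\rangle=\cK\big[Q\hat p-Y\hat u-\e^{-N}\partial_t(\hat u-u)\big].
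\]
Lemma~\ref{lem.K} shows first that $\varphi\in\cB$. Hence $\hat p-p^0\in\e\cT^\infty$, while $\hat u-u^0\in\e\cT^1$. Since $[\partial_t,hX]u^0=d_*\dot h\dd S$, a second application of the lemma gives
\[
\varphi-\langle\varphi\rangle\in\varphi[h]+\e\cT^\infty .
\]

We replace $\bar\mu$ by $\bar\mu+\e^N(\bar w-\delta\langle\varphi\rangle)$. The new value of $\cF$ is $\hat\cF\circ\Phi$, where
\[
\hat\cF\in\cF+\e^N\Big(\e(\nu Y-Q)v-\alpha_0\big(\bar w+\delta(\varphi-\langle\varphi\rangle)\big)\Big)+\e^{N+1}\cB .
\]
Thus $\hat\cF\in\e^N\cB$. By \eqref{YQ}, \eqref{linlim} and $\int\psi\psi'=0$, we have $\pi\hat\cF=O(\e^{N+1})$. A change of variables shows that the new value of $\cG$ is
\[
\cG-\e^N\langle u^0\dv(hX)\rangle+O(\e^{N+1})=\cG+\e^N\frac{d_*}{|\T|}\int_\Gamma h\dd S+O(\e^{N+1})=O(\e^{N+1}).
\]
Near $\Gamma$, the map $\Phi$ is a translation on each normal line, and the new variable $\varrho$ is $\varrho\circ\Phi$. So Step~1 applies to the new pair and completes the induction.
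\end{proof}

The passage from $N$ to $N+1$ changes $v$, $p$ and $\bar\mu$ by elements of $\e^{N-1}\cB$. In particular,
\begin{equation}\label{indep}
\text{all approximations of order $N\ge4$ agree modulo $\e^3\cB$.}
\end{equation}

\section{$\e$-independent estimates}\label{sec.lin}

To remove the zero eigenvalue caused by the conservation of mass, we add a damping term. With $u=U(v,c_*+\e\mu)$, let $\cR=(\cR_1,\cR_2)$ be defined by
\begin{align*}
\cR_1(v,\mu)&:=\delta\big(\partial_tu+\langle u\rangle-M\big)-\Delta\mu,\\
\cR_2(v,\mu)&:=\e(\nu\partial_t-\Delta)v+\e^{-1}(v-u).
\end{align*}
If $\cR=0$ and $\langle u(0)\rangle=M$, then $\langle u\rangle\equiv M$ and \eqref{sys} holds.

Let $\mathbf v^A=(v^A,\mu^A)$, with $\mu^A=\bar\mu+\delta p$, be given by Proposition~\ref{prop.app} for some $N\ge4$. Let $u^A$, $A$ and $\alpha$ be the values of $U$, $\partial_sU$ and $\partial_cU$ at $(v^A,c_*+\e\mu^A)$. The hypersurface $\{r+\e\eta=0\}$ has signed distance $r+\e\eta+O(\e^2)$ and defines the same class $\cB$. \emph{In this section, $\Gamma$, $r$, $X$ and $B$ refer to this hypersurface}, and $\psi$, $A_0$, $\alpha_0$ and $\rho$ are evaluated at $r/\e$. We then have
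\begin{equation}\label{data}
v^A-\theta(r/\e),\ A-A_0,\ \alpha-\alpha_0\in\e\cB,\qquad p,\ \nabla p\in\cB,\qquad\cR(\mathbf v^A)\in\e^N\cB .
\end{equation}
If $I=[0,\infty)$, we also allow $t=\infty$. There $B=0$ and $p=0$, and the form in \eqref{jac} is coercive on even functions with zero integral, uniformly for small $\e$.

The linearisation of $\cR$ at $\mathbf v^A$ maps $(\tilde v,\tilde\mu)$ to
\begin{equation}\label{lin}
F=\delta\big(\partial_t\tilde u+\langle\tilde u\rangle\big)-\Delta\tilde\mu,\qquad G=\e(\nu\partial_t-\Delta)\tilde v+\e^{-1}(\tilde v-\tilde u),
\end{equation}
where $\tilde u=A\tilde v+\e\alpha\tilde\mu$. Let $\psi_\e:=\zeta\psi$. Each $y\in H^1(\T)$ has a unique decomposition
\begin{equation}\label{dec}
y=\e^{-1}h(x')\psi_\e+\e z,\qquad\int z\psi_\e\dd r=0\ \text{ for a.e. }x',
\end{equation}
and we put $\Pi y:=\e z$. In the moving frame this decomposition does not depend on time. We use the unknowns $(y,w)$ defined by
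\begin{equation}\label{good}
\tilde v=hXv^A+\e z,\qquad\tilde\mu=hX\mu^A+w,\qquad\text{so that}\quad\tilde u=hXu^A+\e(Az+\alpha w).
\end{equation}
Since $\int\psi_\e Xv^A\dd r=\sigma+O(\e)$, the map $(y,w)\mapsto(\tilde v,\tilde\mu)$ is an isomorphism of $H^i(\T)^2$ for $i\ge0$.

In the frame, \eqref{lin} takes the form $(F,G)=P(t,\partial_t)(y,w)$, where $P(t,\lambda):H^1(\T)^2\to H^{-1}(\T)^2$ is affine in $\lambda$. We compare $P$ with the model operator $P_0(t,\lambda):(y,w)\mapsto(F_0,G_0)$ given by
\[
F_0=\delta\lambda(A_0y+\e\alpha_0w)-\Delta w,\qquad G_0=\e(\nu\lambda-\Delta)y+\e^{-1}(1-A_0)y-\alpha_0w .
\]

For $\re\lambda\ge0$ we set $\ell:=1+|\lambda|$ and $\varsigma:=\min\{\e^3\ell,\e/\nu\}$, and we introduce
\begin{align*}
|h|_\lambda^2&:=\|h\|_{H^1}^2+\nu\ell\|h\|^2, & |z|_\lambda^2&:=(1+\nu\e^2\ell)\|z\|^2+\e^2\|\nabla z\|^2,\\
|w|_\lambda^2&:=\|\nabla w\|^2+\delta(1+\e\ell)\|w\|^2, & |h|_-&:=\sup_{|w|_\lambda\le1}\Big|\int_\Gamma h\bar w\dd S\Big| .
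\end{align*}
From here on a bar over $h$ or $w$ denotes complex conjugation. With $[y]^2:=|h|_\lambda^2+\e|z|_\lambda^2$, the norms of the unknowns and of the data are
\begin{align*}
\|(y,w)\|_\lambda^2&:=|w|_\lambda^2+\delta\ell[y]^2+\delta^2\ell^2|h|_-^2,\\
\|(F,G)\|_\lambda^*&:=\sup\big\{|(F,w_1)|+\delta\ell|(G,y_1)|:\ \|(y_1,w_1)\|_\lambda\le1\big\}.
\end{align*}
The corresponding operator norm is $\|\cdot\|_{\lambda}^{op}$. We abbreviate $\cX:=\|(y,w)\|_\lambda$ and $\cX_1:=\|(y_1,w_1)\|_\lambda$, and we write $(h_1,z_1)$ for the components of $y_1$. Finally, we put
\[
\fl_\lambda(z,z_1):=\big((\nu\e^2\lambda+1-A_0)z,z_1\big)+\e^2(\nabla z,\nabla z_1).
\]

\begin{lemma}\label{lem.basic}
For small $\e$,
\begin{gather}
(\delta\ell)^{1/2}\|h\|\le C\ell^{-1/3}\cX,\qquad(\delta\e)^{1/2}\ell\|h\|\le C\varsigma^{1/6}\cX,\label{b1}\\
\fl_0(f,f)\ge c\big(\|f\|^2+\e^2\|\nabla f\|^2\big)-C\|f-\Pi f\|^2,\qquad f\in H^1(\T).\label{b2}
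\end{gather}
Moreover, if $g$ decays exponentially on $\R$, then
\begin{equation}\label{b3}
\Big|\e^{-1}\big(\zeta g(r/\e)h,w_1\big)-\int_\R g\int_\Gamma h\bar w_1\dd S\Big|\le C\e^{1/2}\|h\|\|w_1\|_{H^1}\le\frac{C\varsigma^{1/6}}{\delta\ell}\cX\cX_1 .
\end{equation}
\end{lemma}

\begin{proof}
By definition, $\delta\nu\ell^2\|h\|^2\le\cX^2$. Both estimates in \eqref{b1} follow from this and from $\delta\|h\|^2\le C\ell^{-5/3}\cX^2$. The latter is immediate if $\nu=1$, or if $\nu=\e$ and $\e^3\ell\ge1$. In the remaining case, $\delta=1$ and $\e\ell\le\ell^{2/3}$. Using $h\zeta(\ell^{1/3}r)$ in the definition of $|h|_-$, we find
\[
\|h\|^2\le C|h|_-\big(\ell^{-1/6}\|\nabla h\|+\ell^{1/6}\|h\|\big)\le C\ell^{-5/3}\cX^2+C\ell^{-5/6}\cX\|h\|,
\]
which gives the claim.

For \eqref{b2}, we apply \eqref{gap} on each normal line and use $1-A_0\ge c$ away from $\Gamma$. The cut-off functions and the volume element vary on the scale one, so they cause relative errors $O(\e)$.

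The first inequality in \eqref{b3} holds because the traces of $w_1$ on the level sets of $r$ form a $1/2$-H\"older curve in $L^2(\Gamma)$. The second follows from \eqref{b1} and $\delta^{1/2}\|w_1\|_{H^1}\le\cX_1$.
\end{proof}

\begin{lemma}\label{lem.exp2}
Let $(F,G)=P(t,\lambda)(y,w)$. Then $F=\delta\lambda\tilde u-\Delta w+\delta R$, where $R=\langle\tilde u\rangle$ if $t=\infty$, and
\begin{equation}\label{eF}
\begin{split}
\|R\|_{H^{-1}}&\le C\big(\|h\|_{H^1}+\e\|z\|+\e\|w\|\big),\\
\|\tilde u-A_0y-\e\alpha_0w\|&\le C\big(\e^{1/2}\|h\|+\e^2\|z\|+\e^2\|w\|\big).
\end{split}
\end{equation}
Also,
\begin{equation}\label{eG}
\begin{split}
(G,y_1)={}&\sigma\int_\Gamma\big(\nu\lambda h\bar h_1+\nabla h\cdot\nabla\bar h_1-|\II|^2h\bar h_1\big)\dd S+\e\,\fl_\lambda(z,z_1)-(\alpha_0w,y_1)\\
&+O\big(\e^{1/2}[y][y_1]+\e^{1/2}(|z|_\lambda+\|w\|)\|h_1\|+\e^2\|w\|\|z_1\|\big).
\end{split}
\end{equation}
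Consequently,
\begin{equation}\label{eP}
\|P-P_0\|_\lambda^{op}\le C\big(\e^{1/2}+\ell^{-1/3}\big),\qquad\|\partial_t^iP\|_\lambda^{op}\le C_i\quad(i\ge0).
\end{equation}
If $I=[0,\infty)$, then $\|\partial_t^i(P(t,\lambda)-P(\infty,\lambda))\|_\lambda^{op}\le C_ie^{-c_it}$. In the frame, the norms attached to different times are uniformly equivalent.
\end{lemma}

\begin{proof}
Inserting \eqref{good} in \eqref{lin} gives
\begin{align*}
F&=\delta\e\partial_t(Az+\alpha w)-\Delta w+\delta\big([\partial_t,hX]u^A-[\Delta,hX]p+\langle\tilde u\rangle\big)+hX\cR_1(\mathbf v^A),\\
G&=(\nu\e^2\partial_t-\e^2\Delta+1-A)z-\alpha w+\e[\nu\partial_t-\Delta,hX]v^A+hX\cR_2(\mathbf v^A).
\end{align*}
The operator $P(t,\lambda)$ is obtained by replacing $(\dot h,\dot z,\dot w)$ with $\lambda(h,z,w)$. The commutators are
\begin{align*}
[\partial_t,hX]f&=(\dot h-B\cdot\nabla h)Xf-h[B\cdot\nabla,X]f,\\
[\Delta,hX]f&=\dv(Xf\,\nabla h)+\nabla h\cdot\nabla Xf+h[\Delta,X]f .
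\end{align*}
Near $\Gamma$, the field $\nabla h$ is tangential and $B\cdot\nabla h=O(|r||\nabla h|)$. The operators $[B\cdot\nabla,X]$ and $[\Delta,X]+(\partial_r\Delta r)\partial_r$ contain only $x'$-derivatives there. With \eqref{data}, this gives the statements on $R$. The second line of \eqref{eF} holds because $|Xu^A-\e^{-1}A_0\psi_\e|\le C\e/(\e+|r|)$ by \eqref{symb}.

In the same way, with $\psi^A:=\e Xv^A\in\psi_\e+\e\cB$,
\begin{align*}
G={}&(\nu\e^2\lambda-\e^2\Delta+1-A_0)z+\nu\lambda h\psi^A-\dv(\psi^A\nabla h)-|\II|^2h\psi_\e-\alpha_0w\\
&+\e\,O\big(|h|+|\nabla h|+|z|+\e|\nabla z|+|w|\big).
\end{align*}
We test with $y_1$. Since $\|y_1\|\le C(\e^{-1/2}\|h_1\|+\e\|z_1\|)$, the second line contributes only to the error in \eqref{eG}. Replacing $\psi^A$ by $\psi_\e$ costs $C\e^{1/2}|h|_\lambda[y_1]$. Next,
\[
\fl_\lambda(z,h_1\psi_\e)=\nu\e^2\lambda(z,h_1\psi_\e)+\e^2(\nabla z,\psi_\e\nabla h_1)+\big(z,h_1(-\e^2\Delta+1-A_0)\psi_\e\big).
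\]
Here $(-\e^2\Delta+1-A_0)\psi_\e=-\e\zeta\psi'\Delta r$, so the last term is $O(\e^{3/2}\|z\|\|h_1\|)$.

In the other integrals which contain $\psi_\e$ and do not involve $w$, we replace the tangential metric and the volume element by their values at $r=0$. Since $\int r^2\psi_\e^2\dd r\le C\e^3$, this costs $C\e[y][y_1]$. After this replacement, the terms coupling $h$ with $z_1$, or $z$ with $h_1$, vanish by \eqref{dec} and its $x'$-derivative. This proves \eqref{eG}.

The same computation applies to $G_0$, in which $-|\II|^2h\psi_\e$ is replaced by $-\e^{-1}h\zeta\psi'\Delta r$. Since $\int\psi\psi'=0$, the pairing of either term with $y_1$ is $O(\|h\|[y_1])$. The first estimate in \eqref{eP} now follows from \eqref{eF}, \eqref{eG} and \eqref{b1}. The bound on $P$ follows as well: by \eqref{b3}, the terms coupling $h$ with $w_1$, and $w$ with $h_1$, are controlled through $|h|_-$ and $|h_1|_-$.

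Finally, $\psi_\e$, $A_0$, $\alpha_0$ and $\Pi$ do not depend on time in the frame. Time derivatives therefore fall on the geometric coefficients and on the elements of $\cB$ in \eqref{data}. These derivatives obey the same bounds, with a factor $e^{-ct}$ if $I=[0,\infty)$. The only new terms are of the form $\delta\ell\int_\Gamma fh\bar w_1\dd S$ or $\delta\ell\int_\Gamma fw\bar h_1\dd S$ with $f$ smooth. If $\delta=1$, they are bounded because multiplication by a smooth function is bounded for $|w|_\lambda$. If $\delta=\e$, then $\nu=1$ and $\delta\ell\|h\|\|w_1\|_{H^1}\le\cX\cX_1$. The same remark gives the equivalence of the norms.
\end{proof}

The next result is the core of the proof.

\begin{proposition}\label{prop.res}
If $j=2$, assume that the front is stable. There are $\ell_0$ and $C$ such that, for small $\e$ and $\re\lambda\ge0$, the operator $P(t,\lambda)$ is invertible and
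\begin{equation}\label{res}
\|(y,w)\|_\lambda\le C\|P(t,\lambda)(y,w)\|_\lambda^*,
\end{equation}
provided that $\ell\ge\ell_0$ or $t=\infty$.
\end{proposition}

\begin{proof}
The operator $P$ is a compact perturbation of $(y,w)\mapsto(-\Delta\tilde\mu,-\e\Delta\tilde v)$, so it is Fredholm of index zero. It thus suffices to prove \eqref{res}. We write $(F,G)=P(y,w)$ and $\cE:=\|(F,G)\|_\lambda^*$.

\emph{Step 1: $\ell$ large and $\varsigma$ small.} Put $\tau:=\e^{1/2}+\ell^{-1/3}+\varsigma^{1/6}$ and
\[
\cN^2:=\|\nabla w\|^2+\delta\e\ell\|w\|^2+\delta\ell[y]^2 .
\]
With the weights of Section~\ref{sec.front}, we choose $y_1:=\e^{-1}\beta_*h\psi_\e+\e\Pi(\rho z)$. Since $\rho=1$ for $|r|\le K\e$, the functions $(1-\Pi)(\rho z)$ and $(1-\Pi)(\sqrt\rho z)$ are smaller than $z$ by a factor $Ce^{-cK}$, both in $L^2$ and in the norm $|z|_\lambda$. Hence
\[
\fl_\lambda(z,\Pi(\rho z))=\fl_\lambda(\sqrt\rho z,\sqrt\rho z)+O(K^{-1})|z|_\lambda^2 .
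\]
We now compute $(F,w)+\delta\lambda\overline{(G,y_1)}$ from Lemma~\ref{lem.exp2}. The terms coupling $h$ and $w$ cancel up to $O(\varsigma^{1/6})\cX^2$, by \eqref{weights} and \eqref{b3}. We obtain
\begin{align*}
(F,w)+\delta\lambda\overline{(G,y_1)}={}&\|\nabla w\|^2+\delta\e\lambda(\alpha_0w,w)+\delta\beta_*\sigma\big(\nu|\lambda|^2\|h\|^2+\lambda\|\nabla h\|^2\big)\\
&+\delta\e\big(\nu\e^2|\lambda|^2\|\sqrt\rho z\|^2+\lambda\,\fl_0(\sqrt\rho z,\sqrt\rho z)\big)\\
&+\delta\e\lambda\big((A_0-\rho\alpha_0)z,w\big)+O(\tau+K^{-1})\cX^2 .
\end{align*}
By \eqref{quad}, \eqref{b1} and \eqref{b2}, the sum of the first two lines has modulus at least $c\cN^2-C\tau\cX^2$ when $K$ and $\ell$ are large. For the third line, \eqref{weights} and the trace inequality give
\begin{align*}
\delta\e\ell\|(A_0-\rho\alpha_0)w\|^2&\le CK\delta\e^2\ell\big(\|w\|^2+\|w\|\|\nabla w\|\big)\\
&\le CK\big(\e+(\delta\e^3\ell)^{1/2}\big)\cX^2 .
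\end{align*}
Moreover, $\delta\e\ell\|z\|^2\le\cX^2/(1+\nu\e^2\ell)$ and $(\delta\e^3\ell)^{1/2}\le\varsigma^{1/2}(1+\nu\e^2\ell)$. So the remaining coupling term is at most $CK^{1/2}\tau\cX^2$, and
\begin{equation}\label{r1}
\cN^2\le C\cE\cX+C\big(K^{1/2}\tau+K^{-1}\big)\cX^2,
\end{equation}
with $C$ independent of $K$.

It remains to recover $\cX$ from $\cN$. The pair $(y_1,w_1)=(\e^{-1}\psi_\e,0)$ has $h_1=1$ and $\cX_1\le C\delta^{1/2}\ell$. Using it in \eqref{eG} and \eqref{b3}, we get
\[
\delta^{1/2}\Big|\int_\Gamma w\dd S\Big|\le C\big(\delta^{1/2}\nu\ell\|h\|+\cE+\tau\cX\big)\le C(\cN+\cE+\tau\cX).
\]
By Poincar\'e's inequality, $\delta^{1/2}\|w\|$ satisfies the same bound. Testing $F$ with an arbitrary $w_1$ and using \eqref{eF} and \eqref{b3}, we obtain this bound for $\delta\ell|h|_-$ too. Thus $\cX\le C(\cN+\cE+\tau\cX)$. We combine this with \eqref{r1} and fix $K$ large. We conclude that \eqref{res} holds if $\ell\ge\ell_0$, $\varsigma\le\varsigma_0$ and $\e$ is small, for suitable $\ell_0$ and $\varsigma_0$. If $j\in\{0,1\}$, then $\varsigma\le\e$, so all $\ell\ge\ell_0$ are covered.

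\emph{Step 2: $j=2$ and $\e^3\ell\ge\varsigma_0$.} By \eqref{eP}, it is enough to treat $P_0$. The trace inequality gives $|h|_-\le C(\e\ell)^{-1/4}\|h\|\le C\e^{1/2}\|h\|$, so the term $|h|_-$ can be dropped from $\cX$. We use the variables $x/\e$, $\hat\lambda:=\e^3\lambda$ and $\hat y:=y/\e$, and we put $\|f\|_1^2:=|\hat\lambda|\|f\|^2+\|\nabla f\|^2$ on $\T/\e$. Up to a power of $\e$, $\cX^2$ is equivalent to $\|w\|_1^2+|\hat\lambda|\|\hat y\|_1^2$. If $\|\cdot\|_{-1}$ is the norm dual to $\|\cdot\|_1$, the estimate to be proved is
\begin{equation}\label{r2}
\|w\|_1+|\hat\lambda|^{1/2}\|\hat y\|_1\le C\big(\|\hat F\|_{-1}+|\hat\lambda|^{1/2}\|\hat G\|_{-1}\big)
\end{equation}
for $|\hat\lambda|\ge\varsigma_0/2$, where
\[
\hat F=\hat\lambda(A_0\hat y+\alpha_0w)-\Delta w,\qquad\hat G=(\hat\lambda-\Delta+1-A_0)\hat y-\alpha_0w .
\]
For large $|\hat\lambda|$, testing with $w$ and $\hat y$ gives $\|w\|_1\le C(\|\hat F\|_{-1}+\|\hat y\|_1)$ and $\|\hat y\|_1\le C(\|\hat G\|_{-1}+|\hat\lambda|^{-1}\|w\|_1)$. These imply \eqref{r2}. We may therefore assume that $\hat\lambda$ lies in a compact subset of $\{\re\hat\lambda\ge0\}\setminus\{0\}$.

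Consider first the planar problem in $\R^n$. A tangential Fourier transform reduces it to the operator in \eqref{ode}, which is coercive for large $|\xi|$. The symbols of its limits at $\pm\infty$ have determinant
\[
\alpha_0\hat\lambda^2+(\alpha_0+\alpha_0\kappa+\kappa)\hat\lambda+\kappa(\kappa+1-A_0),
\]
where $\kappa\ge0$ is the squared wave number. This does not vanish, since $A_0(\pm\infty)<1$. For bounded $\xi$, we thus obtain an $H^1$--$H^{-1}$ estimate, up to the $L^2$-norm of the unknowns on a fixed compact interval. Compactness and the stability of the front remove this term. So \eqref{r2} holds for the planar problem.

On $\T/\e$ we use a partition of unity $\sum\chi_i^2=1$ with bounded overlap, subordinate to balls of radius $R_0$, with $|\nabla\chi_i|\le C/R_0$. On each ball, $A_0$ and $\alpha_0$ differ by $O(\e R_0^2)$ from the coefficients of a rotated and translated planar problem. The commutators with $\chi_i$ are $O(1/R_0)$ from $H^1$ to $H^{-1}$. We sum the squares of the local estimates, and take $R_0$ large and then $\e$ small. This proves \eqref{r2}.

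\emph{Step 3: $t=\infty$ and $\ell\le\ell_0$.} Now $\mathcal Y:=\delta^{-1/2}\cX$ is equivalent to
\[
\delta^{-1/2}\|\nabla w\|+\|w\|+\|h\|_{H^1}+\e^{1/2}|z|_\lambda .
\]
Put $\cE_1:=\delta^{-1/2}\cE+\e^{1/2}\mathcal Y$. Taking $y_1=\e z$ in \eqref{eG} and using \eqref{b2}, we find $\e^{1/2}|z|_\lambda\le C\cE_1$. Lemma~\ref{lem.exp2} and \eqref{b3} then give
\begin{gather}
\delta^{-1}(\nabla w,\nabla w_1)+d_*\int_\Gamma h\big(\lambda\bar w_1+\langle\bar w_1\rangle\big)\dd S=O(\cE_1)\big(\delta^{-1/2}\|\nabla w_1\|+\|w_1\|\big),\label{r3}\\
\sigma\int_\Gamma\big((\nu\lambda-|\II|^2)h\bar h_1+\nabla h\cdot\nabla\bar h_1\big)\dd S-\omega\int_\Gamma w\bar h_1\dd S=O(\cE_1)\|h_1\|_{H^1}.\label{r4}
\end{gather}
The choice $w_1=1$ shows that $|\int_\Gamma h\dd S|\le C\cE_1$. For $w_1=\cK[h\dd S]$ we have
\[
(\nabla w,\nabla w_1)=\int_\Gamma(w-\langle w\rangle)\bar h\dd S,\qquad\int_\Gamma h\bar w_1\dd S\ge0 .
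\]
Hence \eqref{r3} gives $\re\int_\Gamma w\bar h\dd S\le C\cE_1\mathcal Y$. By \eqref{r4} with $h_1=h$ and by strict stability,
\[
\|h\|_{H^1}^2\le C\cE_1(\mathcal Y+\cE_1).
\]
Finally, the choices $w_1=w$ and $h_1=1$ give
\[
\delta^{-1}\|\nabla w\|^2\le C(\|h\|+\cE_1)\mathcal Y,\qquad\Big|\int_\Gamma w\dd S\Big|\le C(\|h\|+\cE_1).
\]
Altogether $\mathcal Y\le C\cE_1$, which is \eqref{res} for small $\e$.
\end{proof}

We now pass from frozen coefficients to the evolution problem. At this stage we can afford to lose a fixed power of $\e$.

\begin{proposition}\label{prop.evol}
Under the assumptions of Theorem~\ref{thm1} or Theorem~\ref{thm2}, there is $N_0$, independent of $N$, with the following property. For $\e\le\e_0(N)$ and $t_1\in I$, every solution $(\tilde v,\tilde\mu)\in W^{2,1}_2((0,t_1)\times\T)^2$ to \eqref{lin} with zero initial value satisfies
\[
\|(\tilde v,\tilde\mu)\|_{L^2((0,t_1)\times\T)}\le\e^{-N_0}\|(F,G)\|_{L^2((0,t_1)\times\T)} .
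\]
\end{proposition}

\begin{proof}
We work in the frame. We extend $P$ slightly beyond the endpoints of $I$ by a reflection formula which preserves the bounds on $\partial_t^iP$. For $\Lambda\ge0$, let $\mathbb X_\Lambda$ and $\mathbb Y_\Lambda$ be the spaces of distributions in $t\in\R$ whose Laplace transforms are square integrable on $\{\re\lambda=\Lambda\}$, for the norms $\|\cdot\|_\lambda$ and $\|\cdot\|_\lambda^*$, respectively. Multiplication by $e^{i\tau t}$ has norm at most $C(1+|\tau|/(1+\Lambda))^3$ on $\mathbb Y_\Lambda$.

Fix $t_0\in I$, a small $\vartheta>0$ and $\Lambda:=\ell_0+1/\vartheta$. By Proposition~\ref{prop.res}, $P(t_0,\partial_t):\mathbb X_\Lambda\to\mathbb Y_\Lambda$ has an inverse of norm at most $C$. Its symbol is holomorphic and grows polynomially in $\{\re\lambda\ge\Lambda\}$. By the Paley--Wiener theorem, this inverse is causal, that is, it preserves vanishing up to any given time.

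Let $\chi\in C_c^\infty(\R)$ be equal to one on $[-1,1]$, and set
\[
S(t,\lambda):=\chi\big((t-t_0)/\vartheta\big)\big(P(t,\lambda)-P(t_0,\lambda)\big).
\]
By \eqref{eP}, its Fourier transform in $t$ satisfies $\|\hat S(\tau,\lambda)\|_\lambda^{op}\le C\vartheta^2(1+\vartheta|\tau|)^{-5}$. Therefore
\[
S(t,\partial_t)=\frac1{2\pi}\int_\R e^{i\tau t}\hat S(\tau,\partial_t)\dd\tau
\]
has norm at most $C\vartheta$ from $\mathbb X_\Lambda$ to $\mathbb Y_\Lambda$. We fix $\vartheta$ small, independently of $\e$ and $t_0$. By a Neumann series, $P(t_0,\partial_t)+S(t,\partial_t)$ has a causal inverse of norm at most $C$. This operator equals $P(t,\partial_t)$ on $J:=(t_0-\vartheta,t_0+\vartheta)$.

If $I=[0,\infty)$, the same argument applies on $J:=(T_1,\infty)$. We take $t_0=\infty$, $\Lambda=0$ and a cut-off function supported in $(T_1-1,\infty)$. By Lemma~\ref{lem.exp2}, the norm of $S(t,\partial_t)$ is at most $Ce^{-cT_1}$, which is small for large $T_1$.

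The definitions of the norms show that, uniformly in $\lambda$,
\[
\|(\tilde v,\tilde\mu)\|\le\e^{-C}\|(y,w)\|_\lambda,\qquad\|(F,G)\|_\lambda^*\le\e^{-C}\|(F,G)\| .
\]
Consider a solution which vanishes before $J$. We extend it beyond $J\cap(0,t_1)$ to a compactly supported function in $W^{2,1}_2$, which belongs to $\mathbb X_\Lambda$. By causality, its $L^2$-norm on $J\cap(0,t_1)$ is at most $\e^{-C}$ times that of $(F,G)$ on the same set.

A general solution is first multiplied by a cut-off function in time which vanishes before $J$. This adds sources which are bounded in $L^2$ by the solution on the preceding interval. Finitely many overlapping intervals $J$ cover $I$, and the estimate follows by induction.

By \eqref{indep}, the corrections of order higher than four enter the bounds of Lemma~\ref{lem.exp2} with an additional factor $\e$. So $\vartheta$, $T_1$ and $N_0$ can be chosen independently of $N$.
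\end{proof}

\section{Convergence and large time behaviour}\label{sec.ltb}

Let $q=n+3$. On $I\times\T$ we consider the spaces $\mathbb E:=(W^{2,1}_2\cap W^{2,1}_q)^2$ and $\mathbb F:=(L^2\cap L^q)^2$. The system \eqref{lin} is parabolic and triangular, since its second equation gives $\partial_t\tilde v$. It is thus uniquely solvable on bounded time intervals.

We apply the local parabolic $L^2$- and $L^q$-estimates, first to $\tilde v$ and then to $\tilde\mu$. We do so on cylinders of radius $\e$ and of durations $\nu\e^2$ and $\delta\e^3$, respectively, on which the rescaled equations are uniformly parabolic. Summing over the cylinders gives
\[
\|(\tilde v,\tilde\mu)\|_{\mathbb E}\le\e^{-C}\big(\|(F,G)\|_{\mathbb F}+\|(\tilde v,\tilde\mu)\|_{\mathbb F}\big)
\]
for zero initial value. Since $\mathbb E\subset L^\infty$, we may interpolate the $L^q$-norm on the right between $\mathbb E$ and $L^2$. Proposition~\ref{prop.evol} then gives
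\begin{equation}\label{maxreg}
\|(\tilde v,\tilde\mu)\|_{\mathbb E}\le\e^{-N_1}\|(F,G)\|_{\mathbb F},
\end{equation}
with $N_1\ge1$ independent of $N$.

\begin{lemma}\label{lem.fix}
Assume that $\mathbf v_1-\mathbf v^A$ and its time derivative are bounded by $\e^{4N_1}$, and that $\|\cR(\mathbf v_1)\|_{\mathbb F}\le\e^{4N_1}$. For small $\e$ there is $\mathbf e\in\mathbb E$ with $\mathbf e(0)=0$, $\|\mathbf e\|_{\mathbb E}\le2\e^{3N_1}$ and $\cR(\mathbf v_1+\mathbf e)=0$.
\end{lemma}

\begin{proof}
The only nonlinearity in $\cR$ is the smooth function $U$, and $\partial_t\mathbf v^A=O(1/\e)$. For $\|\mathbf e\|_{\mathbb E}\le2\e^{3N_1}$, the operator $\cR'(\mathbf v_1+\mathbf e)-\cR'(\mathbf v^A):\mathbb E\to\mathbb F$ therefore has norm at most $C\e^{3N_1-1}$. By \eqref{maxreg}, the map $\mathbf e\mapsto\mathbf e-\cR'(\mathbf v^A)^{-1}\cR(\mathbf v_1+\mathbf e)$ is a contraction of this ball.
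\end{proof}

In the next two proofs, the exponents denoted by $C$ do not depend on $N$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
We set $u_\e^{in}:=u^A(0)-\langle u^A(0)\rangle+M$, $v_\e^{in}:=v^A(0)$ and $\eta_\e:=\eta$. In the variables $(v,\mu)$, an initial value as in the theorem equals $\mathbf v^A(0)+\mathbf d$ with $\|\mathbf d\|_{C^2}\le\e^{N-C}$. For large $N$, Lemma~\ref{lem.fix} applies to $\mathbf v_1:=\mathbf v^A+e^{-t}\mathbf d$.

The resulting solution has initial mean $M$, so it solves \eqref{sys}. The functions $u$ and $v$ take values close to $[s_-,s_+]$, so the solution is positive and, by parabolic regularity, classical. Estimate \eqref{main} follows from the bound on $\mathbf e$, from \eqref{adm} and from Proposition~\ref{prop.app}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
\emph{Step 1: the steady state.} Let $\mathbf v^A_\infty$ be the limit of $\mathbf v^A$ as $t\to\infty$. It satisfies $\cR(\mathbf v^A_\infty)=O(\e^N)$. Up to the change of unknowns \eqref{good}, the linearisation of the stationary problem at $\mathbf v^A_\infty$ is $P(\infty,0)$. By Proposition~\ref{prop.res} and elliptic regularity, its inverse from $L^q$ to $W^{2,q}$ has norm at most $\e^{-C}$. For large $N$, the contraction principle gives a stationary solution $\mathbf v^*$ to $\cR=0$ with
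\[
\|\mathbf v^*-\mathbf v^A_\infty\|_{W^{2,q}}\le\e^{N-C}.
\]
Integrating $\cR_1=0$ shows that the corresponding pair $(u_\e^*,v_\e^*)$ has mean density $M$. It is thus a steady state of \eqref{sys}.

\emph{Step 2: stability.} Linearising at $\mathbf v^*$ instead of $\mathbf v^A_\infty$ changes only $A$ and $\alpha$ in \eqref{lin}, by $O(\e^{N-C})$ in $L^\infty$. Since $\ell^{1/2}\|(y,w)\|\le\e^{-C}\|(y,w)\|_\lambda$, this changes $P(\infty,\lambda)$ by $O(\e^{N-C})$ in the norm $\|\cdot\|_\lambda^{op}$, uniformly in $\lambda$. By Proposition~\ref{prop.res}, the linearisation at $\mathbf v^*$ has no eigenvalue with $\re\lambda\ge0$.

In the variables $(u,v)$, the equation $\cR=0$ is a quasilinear parabolic system whose diffusion matrix is triangular with positive diagonal entries. Its linearisation has compact resolvent and maximal $L^q$-regularity. For such systems, an equilibrium whose linearisation has its spectrum in $\{\re\lambda<0\}$ is locally exponentially stable in the trace space $W^{2-2/q,q}$; see \cite{PSZ}. On states with mean density $M$, this system coincides with \eqref{sys}.

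\emph{Step 3: global solutions.} We set
\[
\mathbf v_1:=\mathbf v^A+\mathbf v^*-\mathbf v^A_\infty+e^{-t}\mathbf d,
\]
where $\mathbf d$ is chosen so that $\mathbf v_1(0)$ is the prescribed initial value. Then $\|\mathbf d\|_{W^{2,q}}\le\e^{N-C}$. Comparing $\mathbf v_1$ with $\mathbf v^A$ and with $\mathbf v^*$, we find
\[
\|\cR(\mathbf v_1)(t)\|_{L^q(\T)}\le\min\{\e^{N-C},\e^{-C}e^{-ct}\}\le\e^{N/2-C}e^{-ct/2}.
\]
For large $N$, Lemma~\ref{lem.fix} applies on $[0,\infty)$. It gives a global solution which satisfies \eqref{main}. Since $\mathbf e\in\mathbb E$, we have $\mathbf e(t)\to0$ in $W^{2-2/q,q}$ as $t\to\infty$. So the solution converges to $\mathbf v^*$ in this space, which embeds in $C^1(\T)$. By Step~2, the convergence is exponential.
\end{proof}

\section{Application to $\phi$ and $\gamma$ given by~\eqref{pg}}\label{sec.appli}

\begin{proof}[Proof of Theorem~\ref{thm0}]
Assumption \eqref{h1} is clear. The function $g:=\phi\gamma$ satisfies $g(0)=0$, $g(\infty)=\infty$ and
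\begin{equation}\label{gprime}
g'(s)=\frac{s^{m-1}}{(s+s_0)^{k+1}}\big[am(s+s_0)^{k+1}-b(k-m)s+bms_0\big].
\end{equation}
The bracket is strictly convex, and it is positive at zero and at infinity. By \eqref{ac}, $E=(e_1,e_2)$ with $0<e_1<e_2$.

For $c\in(g(e_2),g(e_1))$, the equation $g=c$ has three roots. Let $s_-(c)<e_1$ and $s_+(c)>e_2$ be the outer ones. The function $s-U(s,c)$ has the sign of $g(s)-c$. Hence
\[
c\longmapsto\int_{s_-(c)}^{s_+(c)}\big(s-U(s,c)\big)\dd s
\]
is positive near $g(e_2)$ and negative near $g(e_1)$. Its derivative is $-\int\partial_cU\dd s<0$. So it has a unique zero $c_*$, which gives \eqref{maxwell} and \eqref{h2}.

We next check that the front is stable under the assumptions made for $j=2$. For fixed $a/b$, the parameter $b$ multiplies $\gamma$, so Proposition~\ref{prop.D} provides $b_0$.

Now let $a/b=a_c-\tau^2$ with $\tau>0$ small. We compute all quantities for $b=1$. As in the proof of Proposition~\ref{prop.D}, a general $b$ only replaces $\lambda$ by $\lambda/b$ in the first equation of \eqref{ode}. For $\tau=0$, the bracket in \eqref{gprime} has a double zero $s_1>0$. Therefore, as $\tau\to0$,
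\[
\tau^{-3}\big(g(s_1+\tau s)-g(s_1)\big)\longrightarrow c_1s(s^2-c_2^2)\quad\text{in }C^2_{loc}(\R),
\]
with $c_1,c_2>0$. Since $c_*$ lies between the two critical values of $g$, we have $c_*-g(s_1)=O(\tau^3)$. Also, $W'=(g-c_*)f$ with $f$ smooth, and $f(s_1+\tau\,\cdot)$ tends to a positive constant. The condition $W(s_+)=0$ and the symmetry of the cubic then force $c_*-g(s_1)=o(\tau^3)$. Thus
\[
\tau^{-3}W'(s_1+\tau s)\longrightarrow c_3s(s^2-c_2^2)\quad\text{in }C^2_{loc}(\R),\qquad c_3>0 .
\]

It follows that $\Theta(x):=(\theta(x/\tau)-s_1)/\tau$ converges uniformly to a hyperbolic tangent profile, and that $\Theta'$ decays exponentially, uniformly in $\tau$. In the new variable, the potential of $\tau^{-2}L$ converges uniformly, so its spectral gap is bounded from below. The functions $\alpha_0$ and $\beta$ tend to positive constants, and $|\beta'|\le C\tau\Theta'$. We replace $(\lambda,\xi,y)$ by $(\tau^2\lambda,\tau\xi,\tau^{-2}y)$. Then \eqref{ode} becomes the system of Lemma~\ref{lem.exp}, with $\psi=\Theta'$, $\kappa_1=1/(b\tau^2)$, $\kappa_2=1/b$, and with $C_0$ independent of $\tau$. So the front is stable for all $b>0$ when $\tau$ is small. This provides $a_1$.

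Parts (a) and (b) now follow from Theorems~\ref{thm1} and~\ref{thm2}. For (c), we take $\Omega^+=\{x_1<l\}$ with $l=L_1(M-s_-)/d_*$. The reflected interface $\{|x_1|=l\}$ is flat. An even function on it takes the same values on both components, so it cannot be locally constant if it is non-zero and has zero integral. Hence \eqref{jac} holds, and Theorem~\ref{thm2} applies to the constant flow.
\end{proof}

We close with some comments on the outcome. The steady states in part~(c) are the stripes of \cite{CK}. The sphere $\{|x|=R\}$ with $R<\min_iL_i$ is strictly stable as well, because even functions contain no spherical harmonics of degree one. Placing the dense phase inside or outside this sphere gives a stable hot spot or cold spot at a corner of the box. The second alternative for $j=2$ also shows that the threshold of \cite{LT} is sharp in a strong sense. Whatever the size of the motility, large boxes carry stable two-phase patterns when $a/b$ is slightly below $a_c$.

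Several questions are not settled here. For $j=2$, we do not know whether the front is stable for all parameters satisfying \eqref{ac}. By Theorems~\ref{thm1} and~\ref{thm2}, this question on the ordinary differential system \eqref{ode} is the only obstacle to removing the additional assumption from Theorem~\ref{thm0}. Our initial data already have a developed interface, and we do not describe its formation or changes in its topology. Domains with curved boundaries are not treated. Finally, the limiting cases $s_0=0$ and $a=0$ fall outside \eqref{h2}, since the dilute phase then becomes a vacuum or the dense phase is replaced by peaks.

\end{document}
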